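# Bounded cohomology and relative hyperbolicity without torsion or finiteness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li characterized relative hyperbolicity by surjectivity of the comparison map from bounded Bredon cohomology, for finitely generated torsion-free groups of type $F_{2,\mathcal F}$ with a finite malnormal collection of subgroups. We remove torsion-freeness, the hypothesis $F_{2,\mathcal F}$ and finiteness of the collection, and show that one coefficient module suffices. We determine exactly when Li's theory agrees with that of Mineyev and Yaman. We also extend the characterization to actions with infinite edge stabilizers and, using locally convex coefficients, to groups that are not finitely generated.

## 1. Introduction

Throughout, $G$ is a group and $\mathcal H=(H_i)_{i\in I}$ is a nonempty, possibly infinite, indexed collection of subgroups. Let $\mathcal F$ be the family it generates, and put $S=\coprod_i G/H_i$. The collection is *almost malnormal* if $G_s\cap G_t$ is finite for all distinct $s,t\in S$.

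Graphs are simplicial. A graph is *fine* if each edge lies in finitely many circuits of each length. Following Bowditch [Bo], $G$ is *hyperbolic relative to* a finite collection of infinite subgroups if it acts on a connected fine hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges, so that the collection lists the infinite vertex stabilizers, one for each orbit.

There are two relative comparison maps,
$$c^n_{\mathcal F}\colon H^n_{\mathcal F,b}(G;V)\to H^n_{\mathcal F}(G;V),\qquad c^n_{\mathcal H}\colon H^n_b(G,\mathcal H;V)\to H^n(G,\mathcal H;V).$$
The first is due to Li [Li] and the second to Mineyev–Yaman [MY]. For $\mathcal H=(\{1\})$ and $n\ge2$, both are the usual comparison map.

### Previous results

- Mineyev [M1, M2] proved that a *finitely presented* group is hyperbolic if and only if the comparison map is onto for all normed modules, in degree 2 or equivalently in all degrees $\ge2$.
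- Mineyev and Yaman [MY] proved that $c^n_{\mathcal H}$ is onto for relatively hyperbolic pairs and $n\geq 2$. Franceschini [Fra, Theorem 1.1] proved the converse for *finitely presented pairs* with $G$ finitely generated and $\mathcal H$ finite.
- Li [Li, Theorem 1.4] proved the analogous equivalence for $c^n_{\mathcal F}$, assuming that $G$ is finitely generated, torsion-free and of type $F_{2,\mathcal F}$, and that $\mathcal H$ is finite and malnormal. For groups with torsion he outlined degree 2 and left higher degrees open [Li, Remark 5.5]. He also left open when the two bounded theories agree [Li, Introduction and Remark 3.12].
- The related characterizations by $\ell^\infty$-cohomology [Ge, GH, Mil, PV] assume (relative) finite presentability or a homological substitute. The version for arbitrary graphs in [MPSV] assumes a finite homological isoperimetric function.

### New results

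**Theorem A.** *Let $G$ be countable and generated by a finite set together with finitely many of the $H_i$. The following are equivalent.*

1. *Only finitely many $H_i$ are infinite, and $G$ is hyperbolic relative to these.*
2. *$c^n_{\mathcal H}$ is onto for all $n\ge2$ and all normed $\mathbb QG$-modules.*
3. *$c^2_{\mathcal H}$ is onto for $V=\ell^\infty(G)$.*
4. *$\mathcal H$ is almost malnormal, and $c^n_{\mathcal F}$ is onto for all $n\ge2$ and all normed $\mathbb QG$-modules.*
5. *$\mathcal H$ is almost malnormal, and $c^2_{\mathcal F}$ is onto for $V=\ell^\infty(G)$.*

This applies to every finitely generated group with every collection of subgroups. The implication (1)⇒(2) is essentially that of [MY]. The implication (1)⇒(4) answers Li's question about torsion. The converses remove the finite presentability hypotheses from the theorems of Mineyev, Franceschini and Li.

The next theorem answers Li's other question.

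**Theorem B.** *For arbitrary $G$ and $\mathcal H$, consider the natural maps $H^n_{\mathcal F,b}(G;V)\to H^n_b(G,\mathcal H;V)$ for all $n\ge2$.*

1. *They are isomorphisms for all normed $\mathbb QG$-modules if and only if $\mathcal H$ is almost malnormal.*
2. *They are isomorphisms for all dual normed $\mathbb RG$-modules if and only if $G_s\cap G_t$ is amenable for all distinct $s,t\in S$.*

The Bredon characterization extends beyond almost malnormal collections.

**Theorem C.** *Suppose that $S$ is the vertex set of a connected $G$-graph $\Gamma$ with finitely many orbits of edges and arbitrary edge stabilizers.*

1. *If $\Gamma$ is fine and hyperbolic, then $c^n_{\mathcal F}$ is onto for all $n\ge2$ and all normed $\mathbb QG$-modules.*
2. *If $S$ is countable and $c^2_{\mathcal F}$ is onto for $\ell^\infty(G)$, then $\Gamma$ is hyperbolic. If moreover $G_s\cap G_t$ has only finite orbits on $S$ whenever $s\ne t$, then $\Gamma$ is fine.*

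For example, let $H$ be a commensurated subgroup of a finitely generated group, and let $\mathcal H=(H)$. Then surjectivity is equivalent to hyperbolicity of the locally finite coset graph on $G/H$.

Finally, we drop finite generation altogether. A *multinormed module* is a $\mathbb QG$-module with a separating family of invariant seminorms. A subset is bounded if it is bounded in each seminorm.

**Theorem D.** *Let $G$ be any group and $\mathcal H$ any collection of countable subgroups. The following are equivalent.*

1. *$c^2_{\mathcal H}$ is onto for all multinormed modules.*
2. *$c^n_{\mathcal H}$ is onto for all $n\ge2$ and all multinormed modules.*
3. *There are a $G$-tree $T$ with finite edge stabilizers and a $G$-map $\pi\colon S\to VT$ whose fibres $S_v$ satisfy the following.*
   - *If $S_v$ is empty, then $G_v$ is finite.*
   - *Otherwise $S_v$ is the vertex set of a connected fine hyperbolic $G_v$-graph with finite edge stabilizers and finitely many orbits of edges.*
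   - *$|S_v|\le1$ outside finitely many orbits of vertices.*

*For almost malnormal $\mathcal H$, one may replace $c_{\mathcal H}$ by $c_{\mathcal F}$.*

In particular, the ordinary degree-2 comparison map of an arbitrary group is onto for all multinormed modules if and only if the group splits as a graph of groups with one hyperbolic vertex group and all other vertex and edge groups finite. We do not know whether normed modules suffice in Theorem D when $G$ is countable.

## 2. Chain complexes

For a nonempty set $X$, let $\Lambda_n(X)=\bigwedge^{n+1}\mathbb Q[X]$ be the oriented chain complex of the full simplex on $X$, with the $\ell^1$-norm. We write $\alpha\partial$ for the coboundary of a cochain $\alpha$. A chain map or homotopy is *bounded* if it is bounded in each degree.

Let $\operatorname{Prob}(X)\subset\mathbb Q[X]$ be the set of finitely supported rational probability measures. For $m\in\operatorname{Prob}(X)$, the cone $z\mapsto m\wedge z$ is a bounded contraction of the augmented complex. A map $\mu\colon X\to\operatorname{Prob}(Y)$ extends linearly and induces a chain map $\mu_*$ of norm at most 1.

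For two such maps, let $P_{\mu,\nu}(x_0\wedge\dots\wedge x_n)$ be the signed average, over all orderings of the vertices, of the usual prism
$$\sum_{i=0}^n(-1)^i\,\mu x_0\wedge\dots\wedge\mu x_i\wedge\nu x_i\wedge\dots\wedge\nu x_n. \tag{2.1}$$
Then $P_{\mu,\nu}$ is bounded, and $\partial P_{\mu,\nu}+P_{\mu,\nu}\partial=\nu_*-\mu_*$.

We often define equivariant maps *by averaging*. We choose a value on one simplex in each orbit, take its signed average over the setwise stabilizer, and translate. This is possible whenever the chosen value has a finite orbit under that stabilizer. It preserves equivariant linear equations and does not increase norms.

**Lemma 2.1.** *An equivariant chain map $\Theta\colon\Lambda(X)\to\Lambda(X)$ with $\Theta_0=\mathrm{id}$ is equivariantly homotopic to the identity.*

*Proof.* Put $k_0=0$ and $k_n\sigma=m_\sigma\wedge(\sigma-\Theta\sigma-k_{n-1}\partial\sigma)$, where $m_\sigma$ is the barycentre of $\sigma$. By induction the bracket is a cycle, so $\partial k+k\partial=\mathrm{id}-\Theta$. ∎

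**The two theories.** Both theories are defined using ordered tuples. Over $\mathbb Q$, alternation gives a bounded homotopy equivalence with oriented chains that is natural in the underlying set. We therefore use oriented chains.

If there are $G$-maps $X\to\operatorname{Prob}(Y)$ and $Y\to\operatorname{Prob}(X)$, then (2.1) shows that $\Lambda(X)$ and $\Lambda(Y)$ are boundedly $G$-homotopy equivalent. Hence $H^*_{\mathcal F}$ and $H^*_{\mathcal F,b}$, which Li defines using $\coprod_{H\in\mathcal F}G/H$, are computed by the equivariant and the bounded equivariant cochains on $\Lambda(S)$. For the same reason we may add or delete orbits with finite stabilizers, as long as $S$ stays nonempty.

Let $\tilde S=G\times I$, and define $p\colon\tilde S\to S$ by $p(g,i)=gH_i$. The ordinary and bounded cohomology of the pair are computed in the same way from
$$R_*=\Lambda_*(\tilde S)\Big/\bigoplus_{s\in S}\Lambda_*(p^{-1}s)$$
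(see [Fra, Definition 2.8]).

Put $\bar\Lambda_0=0$ and $\bar\Lambda_n=\Lambda_n(S)$ for $n\ge1$. The chain map $p_*\colon R\to\bar\Lambda$ induces the natural maps of Theorem B. Choose a section $j$ of $p$, not necessarily equivariant. The prism $P=P_{jp,\mathrm{id}}$ descends to $R$, and
$$p_*j_*=\mathrm{id},\qquad \partial P+P\partial=\mathrm{id}-j_*p_*,\qquad p_*P=0. \tag{2.2}$$

**The module $\ell^\infty(G)$.** Evaluation at $1\in G$ identifies equivariant $\ell^\infty(G)$-valued cochains with real cochains that are *orbit-bounded*, meaning bounded on each orbit of simplices. Bounded cochains correspond to bounded real cochains. By coning and (2.2), the second bounded cohomology vanishes in both theories. So $c^2_{\mathcal F}$, respectively $c^2_{\mathcal H}$, is onto for $\ell^\infty(G)$ exactly when $\Lambda(S)$, respectively $R$, has the following property.

> **(OB)** Every orbit-bounded real 2-cocycle has an orbit-bounded primitive.

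## 3. Comparing the two theories

**Proposition 3.1.** *If $\mathcal H$ is almost malnormal, then $p_*\colon R\to\bar\Lambda$ is a bounded $G$-homotopy equivalence. It therefore identifies $c^n_{\mathcal F}$ with $c^n_{\mathcal H}$ for all $n\ge2$ and all multinormed modules.*

*Proof.* All simplices of $R$ and $\bar\Lambda$ have finite stabilizers. Starting with $\iota_0=0$, define $\iota\colon\bar\Lambda\to R$ inductively by averaging
$$\sigma\longmapsto j_*\sigma+P(\iota\partial\sigma-j_*\partial\sigma).$$
The bracket is a cycle in $\ker p_*$. By (2.2), the displayed chain has boundary $\iota\partial\sigma$ and projects to $\sigma$. Thus $\iota$ is a bounded equivariant chain map with $p_*\iota=\mathrm{id}$.

Starting with $k_0=0$, define $k$ on $R$ by averaging
$$\tau\longmapsto P(\tau-\iota p_*\tau-k\partial\tau).$$
Inductively $p_*k=0$, and the bracket is a cycle in $\ker p_*$. Hence $k$ is a bounded equivariant homotopy with $\partial k+k\partial=\mathrm{id}-\iota p_*$. ∎

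Let $f\colon\tilde S\to W$ be a function to a vector space. Define a 1-cochain on $R$ by $\alpha_f(x,y)=f(y)-f(x)$ if $px\ne py$, and $\alpha_f(x,y)=0$ otherwise.

**Lemma 3.2.** *The cocycle $\alpha_f\partial$ vanishes on a triangle unless exactly two of its vertices $x,x'$ share a fibre of $p$. In that case its value is $\pm(f(x')-f(x))$.*

*If $\alpha_f\partial=\beta\partial$ for a cochain $\beta$ on $R$, then $\beta=\alpha_{f'}$ for some $f'$ such that $f'-f$ is constant on each fibre.*

*Proof.* The first assertion is immediate. For the second, $\beta-\alpha_f$ is a 1-cocycle on $\Lambda(\tilde S)$, so it has the form $u(y)-u(x)$. It vanishes within fibres, so $u$ is constant on fibres. Put $f'=f+u$. ∎

### Proof of Theorem B

Sufficiency in (1) is Proposition 3.1.

For sufficiency in (2), let $\Delta=\ker(\mathbb Q[S]\to\mathbb Q)$. By coning and (2.2), both $\Lambda_{\ge1}(S)\to\Delta$ and $R_{\ge1}\to\Delta$ have bounded contractions. Taking bounded linear maps to $V$ gives two strong resolutions of the same module. By alternation, each term is a direct summand of some $\ell^\infty(X,V)$, where $X$ is a $G$-set with amenable stabilizers. For dual $V$ such modules are relatively injective. A map of strong relatively injective resolutions extending the identity induces an isomorphism on the cohomology of invariants. For these two standard facts see [Fri, Chapter 4] or [Li, §§3–4].

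For necessity, fix $s\ne t$ and put $K=G_s\cap G_t$. Given a normed $K$-module $W$, let $V$ consist of the bounded maps $\xi\colon G\to W$ with $\xi(kg)=k\xi(g)$ for $k\in K$, with $G$ acting by right translation. This module is dual if $W$ is.

Evaluation at 1 identifies bounded $G$-equivariant $V$-valued cochains with bounded $K$-equivariant $W$-valued cochains. Coning from the $K$-fixed point $s$ gives $H^2_{\mathcal F,b}(G;V)=0$. So the hypothesis gives $H^2_b(G,\mathcal H;V)=0$.

Let $b\colon K\to W$ be a bounded 1-cocycle. Since $K$ acts freely on $p^{-1}s$, there is a bounded function $f$ on this fibre with $f(kx)=kf(x)+b(k)$. Extend $f$ by zero. By Lemma 3.2, $\alpha_f\partial$ is bounded and $K$-equivariant, so it has a $K$-equivariant primitive $\beta$. The same lemma gives $w\in W$ with
$$\beta(y,x)=f(x)+w\qquad(px=s,\ py=t).$$
Equivariance of $\beta$ now gives $b(k)=kw-w$. Hence $H^1_b(K;W)=0$.

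In case (1), take $W=\ker(\mathbb Q[K]\to\mathbb Q)$ and $b(k)=k-1$. Then $1-w$ is a nonzero invariant element of $\mathbb Q[K]$, so $K$ is finite. In case (2), $H^1_b(K;W)$ vanishes for all dual $W$, so $K$ is amenable by Johnson's theorem [J]. ∎

## 4. Straightening in fine hyperbolic graphs

**Proposition 4.1.** *Let $G$ act with finitely many orbits of edges on a connected fine hyperbolic graph $\Gamma$ with vertex set $S$. There is an equivariant chain map $\Theta\colon\Lambda(S)\to\Lambda(S)$ with $\Theta_0=\mathrm{id}$ such that, for each $n\ge2$, the map $\Theta_n$ is bounded and has image in the span of finitely many orbits of simplices.*

This proves Theorem C(1), even for multinormed modules. Indeed, an equivariant $n$-cocycle $c$ is cohomologous to $c\Theta_n$ by Lemma 2.1, and $c\Theta_n$ is bounded in every invariant seminorm.

The two-stage averaging below follows the idea of Mineyev's bicombing [M1]; see also [MY]. We implement it with canonical Markov chains, so that stabilizers play no role.

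All points considered are vertices. Write $(x|y)_w$ for the Gromov product, and recall that $(x|y)_w+(x|w)_y=d(w,y)$. Choose an integer $\delta\ge1$ for which the following standard properties hold.

- **(H1)** $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
- **(H2)** $(x|y)_w\le d(w,[x,y])\le(x|y)_w+\delta$ for every geodesic $[x,y]$.
- **(H3)** Geodesic quadrilaterals are $2\delta$-slim.
- **(H4)** For any three vertices, there is a vertex at which their three pairwise Gromov products are at most $\delta$.

Put $L=100\delta$. The letter $C$ denotes varying constants that depend only on $\Gamma$. Since there are finitely many orbits of edges, the number of circuits of a given length through an edge is uniformly bounded.

### 4.1 Markov chains

For $d(x,w)>3L$, let $A(x,w)$ be the set of vertices $v$ with $L\le d(x,v)\le2L$ that lie on a geodesic from a vertex of $B(x,15\delta)$ to a vertex of $B(w,15\delta)$. This set is nonempty.

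**Lemma 4.2.** *There is $N\geq 2$ such that $|A(x,w)|\le N$ for all $x,w$. Every $v\in A(x,w)$ satisfies $(x|w)_v\le2\delta$.*

*Proof.* Fix $\gamma=[x,w]$. Let $v$ lie on a geodesic $\gamma'$ as in the definition, and let $v_\pm$ be the two vertices of $\gamma'$ at distance $3\delta$ from $v$. The three vertices $v,v_\pm$ are at distance at least $97\delta$ from $x$ and $w$. By (H3) they lie within $2\delta$ of $\gamma$. This proves the second assertion.

Suppose $v\notin\gamma$. Follow $\gamma'$ from $v$ to $v_\pm$, and then a shortest path to $\gamma$. These two paths have length at most $5\delta$. They meet only at $v$, because $d(v_-,v_+)>4\delta$ and $d(v_\pm,[v,v_\mp])>2\delta$. Erase loops and stop each path when it first meets $\gamma$. Together with a segment of $\gamma$, they form a circuit of length at most $20\delta$ containing $v$ and one of the first $3L$ edges of $\gamma$. The number of such circuits is uniformly bounded. ∎

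A *drift towards $b$* is a map $\phi\colon S\to\operatorname{Prob}(S)$ such that $\phi(x)=b$ when $d(x,b)\le3L$, and such that for all other $x$:

- **(D1)** Every $v\in\operatorname{supp}\phi(x)$ satisfies $L\le d(x,v)\le2L$ and $(x|b)_v\le3\delta$.
- **(D2)** $\phi(x)$ gives mass at least $1/N$ to every $v$ with $L\le d(x,v)\le2L$ that lies on a geodesic from a vertex of $B(x,6\delta)$ to $b$.

Regard $\phi$ as a Markov chain, and call $|u|=d(u,b)$ the *height* of $u$. A step from height greater than $3L$ lowers the height by at least $L-6\delta$ and at most $2L$. So heights decrease strictly until $b$ is reached.

For an integer $t\ge0$, let $\mu_t(x)$ be the law of the first vertex of height at most $t$ on a trajectory from $x$. These *hitting maps* satisfy $\mu_t\mu_s=\mu_t$ for $t\le s$.

**Lemma 4.3.** *There is $\lambda\in(0,1)$ such that the following hold for every $b$ and every drift towards $b$.*

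1. *Every vertex $u$ on a trajectory from $x$ satisfies $(x|u)_b\ge|u|-4\delta$, or equivalently $(x|b)_u\le4\delta$.*
2. *$\|\mu_tx-\mu_ty\|\le C\lambda^{(x|y)_b-t}$ for all $x,y,t$.*

*Proof.* (1) This is clear for $u=x$ and for $u=b$. For a step $u\to v$ with $|u|>3L$, condition (D1) gives $(u|v)_b\ge|v|-3\delta$. By induction, $(x|u)_b\ge|u|-4\delta\ge|v|-3\delta$. Now apply (H1).

(2) Let $\gamma$ be a geodesic from $b$ to $x$, parametrized by height. Let $s\ge3L$ be an integer with $s+6L\le(x|y)_b$. Let $u$ lie in the support of $\mu_{s+6L}x$ or of $\mu_{s+6L}y$. Then $s+4L\le|u|\le s+6L$. By (1) and (H1) we have $(x|u)_b\ge|u|-5\delta$, so $d(u,\gamma)\le6\delta$ by (H2).

By (D2), the chain moves from $u$ to $\gamma(|u|-L)$ with probability at least $1/N$. The remaining distance to $\gamma(s)$ lies in $[3L,5L]$. It can be covered by three steps along $\gamma$ with lengths in $[L,2L]$, each of probability at least $1/N$. Thus $\mu_s(u)$ gives mass at least $N^{-4}$ to $\gamma(s)$, for every such $u$. Cancelling this common mass gives
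$$\|\mu_sx-\mu_sy\|\le(1-N^{-4})\,\|\mu_{s+6L}x-\mu_{s+6L}y\|.$$
Since $\|\mu_tx-\mu_ty\|\le\|\mu_{t+3L}x-\mu_{t+3L}y\|$, the assertion follows by iterating over $s=t+3L,\ t+9L,\dots$. ∎

Let $\psi_b(x)$ be the uniform measure on $A(x,b)$ if $d(x,b)>3L$, and put $\psi_b(x)=b$ otherwise. By Lemma 4.2, $\psi_b$ is a drift towards $b$. Denote its hitting maps by $\mu^b_t$.

### 4.2 Filling cycles

**Lemma 4.4.** *There are linear maps $h_b\colon\Lambda_n(S)\to\Lambda_{n+1}(S)$ with $gh_b=h_{gb}g$ such that $\partial h_bz=z$ for every cycle $z$ of positive degree.*

*For $n\ge1$ and $D\geq0$ there are $C',D'$, independent of $b$, such that $h_b$ maps each $n$-simplex of diameter at most $D$ to a chain of norm at most $C'$ consisting of simplices of diameter at most $D'$.*

*Proof.* Write $\mu_t=\mu^b_t$, and put
$$h_b=\sum_{t\ge0}P_{\mu_t,\mu_{t+1}}.$$
On $x_0\wedge\dots\wedge x_n$, the terms with $t\ge m:=\max|x_i|$ vanish. Since $\mu_0$ is constant, telescoping gives $\partial h_b+h_b\partial=\mathrm{id}$ in positive degrees.

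Now let $n\ge1$ and let the diameter be at most $D$. Each summand in (2.1) contains a factor of the form
$$\mu_{t'}x_i\wedge\mu_{t'}x_j=(\mu_{t'}x_i-\mu_{t'}x_j)\wedge\mu_{t'}x_j,\qquad t'\in\{t,t+1\}.$$
By Lemma 4.3(2), its norm is at most $C\lambda^{m-2D-t-1}$. Summing over $t<m$ gives $C'$.

Let $u,v$ be vertices occurring in the $t$-th term. A vertex in the support of $\mu_{t'}x_i$ has height between $\min(t',|x_i|)-3L$ and $\min(t',|x_i|)$. Hence $\big||u|-|v|\big|\le3L+D+1$. Lemma 4.3(1) and two applications of (H1) give $(u|v)_b\ge\min(|u|,|v|)-D-6\delta$. Therefore $d(u,v)\le3L+3D+12\delta+1$. ∎

### 4.3 A bicombing of bounded area

**Lemma 4.5.** *There is an equivariant linear map $q\colon\Lambda_1(S)\to\Lambda_1(S)$ such that $\partial q=\partial$, the map $q\partial$ is bounded on $\Lambda_2(S)$, and the image of $q$ involves only simplices of diameter at most $3L$.*

*Proof.* Define
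$$\phi_b(x)=\sum_w\mu^x_{5L}(b)(w)\,\psi_w(x).$$
By Lemma 4.3(2),
$$\|\phi_b(x)-\phi_z(x)\|\le C\lambda^{(b|z)_x}. \tag{4.1}$$

*Step 1: $\phi_b$ is a drift towards $b$.* If $d(x,b)\le3L$, then $\phi_b(x)=b$. Otherwise every $w$ occurring in the sum satisfies $d(x,w)>3L$ and $(x|b)_w\le4\delta$.

For $v\in A(x,w)$ we have $(v|w)_x\ge d(x,v)-2\delta$ and $(w|b)_x\ge3L-4\delta\ge d(x,v)$. So (H1) gives $(v|b)_x\ge d(x,v)-3\delta$, which proves (D1).

For (D2), let $v\in[x',b]$ with $d(x,x')\le6\delta$ and $L\le d(x,v)\le2L$. Since $(x'|b)_w\le10\delta$, some $w'\in[x',b]$ lies within $11\delta$ of $w$. Moreover,
$$d(x',w')\ge3L-17\delta>2L+6\delta\ge d(x',v).$$
Thus $v\in[x',w']$, and so $v\in A(x,w)$ for every $w$ in the sum. This proves (D2).

*Step 2: changing the source.* Let $q_0(x,b)$ be the expectation of $\sum_jX_j\wedge X_{j+1}$ over $\phi_b$-trajectories $(X_j)$ from $x$. Extend it linearly in $x$. Then $\partial q_0(x,b)=b-x$ for vertices $x$, and
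$$q_0(x,b)=x\wedge\phi_b(x)+q_0(\phi_b(x),b). \tag{4.2}$$

Let $\nu_t$ be the hitting maps of $\phi_b$. A trajectory from $x$ visits $u$ with probability $\nu_{|u|}(x)(u)$, so
$$q_0(x,b)=\sum_u\nu_{|u|}(x)(u)\;u\wedge\phi_b(u).$$
For $d(x,y)\le3L$, Lemma 4.3(2) therefore gives
$$\|q_0(x,b)-q_0(y,b)\|\le\sum_{t=0}^{\max(|x|,|y|)}\|\nu_tx-\nu_ty\|\le C. \tag{4.3}$$

*Step 3: almost additivity.* Suppose $(a|b)_z\le\delta$. Put $r(x)=q_0(x,b)-q_0(x,z)$ and $\eta_x=\phi_b(x)-\phi_z(x)$. By (4.2),
$$r(x)-r(\phi_z(x))=x\wedge\eta_x+q_0(\eta_x,b).$$
The chain $\eta_x$ has total mass zero and is supported in $B(x,3L)$. By (4.1) and (4.3), the right side has norm at most $C\lambda^{(b|z)_x}$.

Let $x$ lie on a $\phi_z$-trajectory from $a$. Lemma 4.3(1) gives
$$(a|x)_z\ge d(x,z)-4\delta\ge(x|b)_z-4\delta.$$
By (H1) it follows that $(x|b)_z\le6\delta$, that is, $(b|z)_x\ge d(x,z)-6\delta$.

Now $r(a)-r(z)$ is the expected sum of $r(x)-r(\phi_z(x))$ along such a trajectory. The distances $d(x,z)$ along it are distinct integers, so the sum is dominated by a geometric series. Hence
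$$\|q_0(a,b)-q_0(a,z)-q_0(z,b)\|\le C. \tag{4.4}$$

Finally put $q(a\wedge b)=\frac12\big(q_0(a,b)-q_0(b,a)\big)$. Given a triangle, choose $z$ as in (H4) and apply (4.4) to each side in both directions. The terms involving $z$ cancel, so $q\partial$ is bounded. ∎

### 4.4 Proof of Proposition 4.1

Put $\Phi_0=\mathrm{id}$ and $\Phi_1=q$. For $n\ge2$ put
$$\Phi_n\sigma=\frac1{n+1}\sum_{b\in\sigma}h_b\,\Phi_{n-1}\partial\sigma.$$
By Lemmas 4.4 and 4.5 and induction, $\Phi$ is an equivariant chain map. For each $n\ge2$, the map $\Phi_n$ is bounded and its image involves only simplices of diameter at most some $D_n$.

For a simplex $\sigma$, let $\Gamma_\sigma$ be the union of all geodesics between its vertices. If $\gamma,\gamma'$ are geodesics with the same endpoints, each edge of $\gamma'$ lies on $\gamma$ or on a circuit of length at most $2\operatorname{length}(\gamma)$ through an edge of $\gamma$. So the size of $\Gamma_\sigma$ is bounded in terms of the dimension and diameter of $\sigma$.

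The *blocks* of a connected graph are its maximal 2-connected subgraphs and its bridges. Let $Y_\sigma$ be the union of the full simplices on the vertex sets of the blocks of $\Gamma_\sigma$, with $Y_\sigma=\sigma$ if $\sigma$ is a vertex. Blocks are joined at cut vertices in a tree pattern, so $Y_\sigma$ is contractible. Also $Y_\tau\subset Y_\sigma$ whenever $\tau\subset\sigma$.

Define an equivariant chain map $U$ with $U_0=\mathrm{id}$ by choosing a filling of $U\partial\sigma$ in $Y_\sigma$ and averaging. Averaging is possible because $Y_\sigma$ is finite. For bounded dimension and diameter there are only finitely many isomorphism types of $Y_\sigma$. We can therefore choose the fillings so that $\|U\sigma\|$ is bounded in terms of the dimension and diameter of $\sigma$.

Any two distinct edges of a block lie on a common circuit in that block. By fineness and cocompactness, blocks of bounded size fall into finitely many $G$-orbits. So $\Theta=U\Phi$ has the required properties. ∎

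## 5. Proof of Theorem C(2)

By hypothesis, $\Lambda(S)$ satisfies (OB). For a union $\mathcal T$ of finitely many orbits of triangles, put $\|c\|_{\mathcal T}=\sup_{\tau\in\mathcal T}|c(\tau)|$. Since $S$ is countable, these seminorms make the orbit-bounded real 2-cocycles a Fréchet space.

Fix $o\in S$. For each nonzero 1-cycle $z$ of $\Gamma$, consider the continuous functional $c\mapsto c(o\wedge z)/\|z\|$. These functionals are pointwise bounded: if $c=\beta\partial$ with $\beta$ orbit-bounded, then $c(o\wedge z)=\beta(z)$, and $\beta$ is bounded on the edges of $\Gamma$. By the Banach–Steinhaus theorem they are equicontinuous. Hence there are $\mathcal T$ and $M>0$ such that
$$|\alpha(z)|\le M\,\|\alpha\partial\|_{\mathcal T}\,\|z\| \tag{5.1}$$
for every bounded real 1-cochain $\alpha$ on $\Lambda(S)$ and every 1-cycle $z$ of $\Gamma$. This inequality takes the place of a finite presentation. Let $D$ bound the diameters of the triangles in $\mathcal T$.

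### Hyperbolicity

We cut a thick triangle down to a short loop, as in [BH, III.H.2.9], and test (5.1) on an area cochain, in the spirit of Gromov and Gersten.

Take a geodesic triangle with vertices $a,b,c$. Let $t$ be the largest distance from a vertex on one side to the union of the other two sides. Suppose that $t\ge1$ is attained at $x\in[a,b]$. Let $a'\in[a,x]$ and $b'\in[x,b]$ be at distances $\min(2t,d(a,x))$ and $\min(2t,d(b,x))$ from $x$. Both distances are at least $t$.

*Claim. The segment $[a',b']$ can be completed to a closed path of length at most $26t$ by a path that stays at distance at least $t$ from $x$.*

Join $a'$ and $b'$ to nearest vertices $a''$ and $b''$ of $[a,c]\cup[b,c]$. These connecting geodesics have length at most $t$. They stay at distance at least $t$ from $x$, as do $[a,c]$ and $[b,c]$. If $a''$ and $b''$ lie on a common one of these two sides, join them along it; this segment has length at most $6t$. Assume from now on that they do not.

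Suppose $a''\in[b,c]$ and $b''\in[a,c]$. Then $a'\ne a$ and $b'\ne b$, so $d(a',b')=4t$. Adding
$$d(a,c)\ge d(a,b')+d(b',c)-2t,\qquad d(b,c)\ge d(b,a')+d(a',c)-2t$$
gives
$$d(a,c)+d(b,c)\ge d(a,a')+d(a',c)+d(b,b')+d(b',c)+4t,$$
contradicting the triangle inequality.

So $a''\in[a,c]$ and $b''\in[b,c]$. If $d(a'',c)\le6t$, join $a''$ to $b''$ through $c$. Otherwise, move a distance $6t$ from $a''$ towards $c$, reaching a vertex $y$ with $d(a,y)\ge d(a,x)+3t$. Join $y$ to a nearest vertex $y'\in[a,b]\cup[b,c]$. Every vertex on this last geodesic is at distance at least $d(a,x)+2t$ from $a$. Hence it is far enough from $x$, and $y'\in[b',b]\cup[b,c]$. Continue along the relevant side to $b'$ or to $b''$, which takes at most $13t$ steps. This proves the claim.

Let $z$ be the cycle of this closed path. Consider the bounded 1-Lipschitz functions
$$\varphi=\max\{t-d(x,\cdot),0\},\qquad \chi=\min\{d(a,\cdot),d(a,b)\},$$
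and put
$$\alpha(u,v)=\tfrac12\big(\varphi(u)+\varphi(v)\big)\big(\chi(v)-\chi(u)\big).$$
The value of $\alpha\partial$ on a triangle is the signed area of its image under $(\varphi,\chi)$. Thus $\|\alpha\partial\|_{\mathcal T}\le D^2$. Only $[a',b']$ contributes to $\alpha(z)$, and it contributes $t^2$. So (5.1) gives $t\le26MD^2$, and $\Gamma$ is hyperbolic.

### Fineness

A related criterion for 2-complexes appears in [MP]. Fix $v\in S$. Form a graph on $S\setminus\{v\}$ by joining $x$ to $y$ when $\{v,x,y\}\in\mathcal T$. The neighbours of $x$ form finitely many orbits of $G_v\cap G_x$, so by hypothesis this graph is locally finite. Let $d_v$ be its path metric, with the value $\infty$ allowed.

Suppose that $u,v,u'$ are consecutive vertices of a circuit of length $n$ in $\Gamma$. Put
$$\alpha(v,y)=-\alpha(y,v)=\min\{d_v(u,y),Mn+1\},$$
and let $\alpha$ vanish on pairs not containing $v$. Then $\|\alpha\partial\|_{\mathcal T}\le1$, so (5.1) gives $d_v(u,u')\le Mn$. Thus each oriented edge of a circuit of length $n$ has only finitely many possible successors. Hence $\Gamma$ is fine. ∎

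## 6. Proof of Theorem A

Recall that every countable group has a proper length function.

**Lemma 6.1.** *Suppose that all $H_i$ are countable and that $R$ satisfies (OB). Then $\mathcal H$ is almost malnormal. Under the hypotheses of Theorem A, only finitely many $H_i$ are infinite.*

*Proof.* Lemma 3.2 and (OB) give the following extension property. Suppose that $f\colon\tilde S\to\mathbb R$ has bounded differences on each orbit of pairs lying in a common fibre. Then adding a suitable constant on each fibre yields a function $f'$ with bounded differences on every orbit of pairs.

Fix $s\ne t$, and choose $x\in p^{-1}s$ and $y\in p^{-1}t$. Let $|\cdot|$ be a proper length function on $G_s$. Put $f(hx)=|h|$ for $h\in G_s$, and $f=0$ on the other fibres. The extension property applies. For $k\in G_s\cap G_t$, the quantity
$$f'(kx)-f'(ky)=|k|+\text{constant}$$
is bounded. So $G_s\cap G_t$ is finite.

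Now let $G$ be countable and generated by $X\cup\bigcup_{j\in J}H_j$, where $X$ and $J$ are finite. Choose a proper length function $|\cdot|$ on $G$ that dominates the word length for this generating set. Suppose that $i_1,i_2,\ldots\notin J$ are distinct indices with each $H_{i_n}$ infinite.

Apply the extension property to $f(g,i_n)=n|g|$, with $f=0$ elsewhere. Put
$$\ell_i(g)=\sup_{a\in G}|f'(ag,i)-f'(a,i)|.$$
Each $\ell_i$ is finite, symmetric and subadditive, and each difference $\ell_i-\ell_{i'}$ is bounded. For $j\in J$, the function $\ell_j$ vanishes on $H_j$. Hence $\ell_{i_1}$ is bounded on the generating set, so $\ell_{i_1}\le M|\cdot|$ for some $M$.

On the other hand, $\ell_{i_n}(h)\ge n|h|$ for $h\in H_{i_n}$. For $n>M$, this contradicts the boundedness of $\ell_{i_n}-\ell_{i_1}$. ∎

*Proof of Theorem A.* Assume (1), and take a graph as in Bowditch's definition. Two distinct vertices are joined by finitely many geodesics, so their common stabilizer virtually fixes an edge and is finite. Thus $\mathcal H$ is almost malnormal. The vertex set differs from $S$ only by orbits with finite stabilizers, so Theorem C(1) gives (4).

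The implications (4)⇒(2) and (5)⇒(3) follow from Proposition 3.1. The implications (2)⇒(3) and (4)⇒(5) are trivial.

Assume (3). By Lemma 6.1, $\mathcal H$ is almost malnormal and has finitely many infinite members. By Proposition 3.1, $c^2_{\mathcal F}$ is onto for $\ell^\infty(G)$. This remains true after replacing $S$ by
$$G\sqcup\coprod_{H_i\text{ infinite}}G/H_i.$$
This countable set is the vertex set of the coned-off Cayley graph for a finite relative generating set. That graph is connected and has finitely many orbits of edges, and all its two-point stabilizers are finite. By Theorem C(2) it is fine and hyperbolic, which proves (1). ∎

## 7. Proof of Theorem D

The implication (2)⇒(1) is trivial. The last sentence of the theorem follows from Proposition 3.1.

### 7.1 Retractions along a tree

We adapt the median construction of [BBFIPP]. Let $T$ be a $G$-tree with finite edge stabilizers. Let $\pi\colon S\to VT$ be a $G$-map such that $G_v$ is finite whenever $S_v=\emptyset$.

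For each vertex $v$ and incident edge $e$, choose $m_{v,e}\in\operatorname{Prob}(S)$ equivariantly. We require it to be supported in $S_v$ if $S_v\neq\emptyset$, and to be independent of $e$ otherwise. Such a choice exists by averaging over finite stabilizers.

Define $r_v\colon S\to\operatorname{Prob}(S)$ by $r_v(x)=x$ for $x\in S_v$, and otherwise by $r_v(x)=m_{v,e}$, where $e$ is the first edge from $v$ towards $\pi x$. The map $r_{v*}$ kills any simplex having two vertices that map to the same component of $T\setminus\{v\}$. Consequently, for $n\ge2$,
$$r_{v*}(x_0\wedge\dots\wedge x_n)=0\quad\text{unless $v$ is the median of }\pi x_0,\pi x_1,\pi x_2. \tag{7.1}$$
If $S_v$ is empty, then $r_v$ is constant and $r_{v*}$ vanishes in positive degrees.

### 7.2 Proof of (3)⇒(2)

Two points in different fibres have finite common stabilizer, because it fixes an edge of $T$. The same holds within a fibre, by fineness. So $\mathcal H$ is almost malnormal, and it suffices to treat $c^n_{\mathcal F}$.

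For $n\ge1$ put
$$\Pi_n=\sum_vr_{v*}\colon\Lambda_n(S)\to\bigoplus_v\Lambda_n(S_v).$$
The sum is finite on each simplex. By (7.1), $\|\Pi_n\|\le1$ for $n\ge2$.

If $v_0,e_1,v_1,\dots,e_l,v_l$ is the geodesic from $\pi x$ to $\pi y$, put
$$Q(x\wedge y)=\sum_{j=1}^l m_{v_{j-1},e_j}\wedge m_{v_j,e_j}.$$
Since $T$ is a tree, $Q\partial=0$. Telescoping gives $\partial(\Pi_1+Q)=\partial$. Thus $(\mathrm{id},\Pi_1+Q,\Pi_2,\Pi_3,\dots)$ is an equivariant chain map. By Lemma 2.1, each equivariant cocycle $c$ of degree $n\ge2$ is cohomologous to $c\Pi_n$.

Apply Proposition 4.1 and Lemma 2.1 to one nonempty fibre in each orbit, and translate. This gives equivariant maps $\Theta$ and $k$ on $\bigoplus_v\Lambda(S_v)$ with $\mathrm{id}-\Theta=\partial k+k\partial$. Then
$$c\Pi_n-c\Theta\Pi_n=(ck\Pi_{n-1})\partial.$$
Only finitely many orbits of fibres contribute in positive degrees. So $c\Theta\Pi_n$ is a bounded representative of the class of $c$. ∎

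### 7.3 Proof of (1)⇒(3)

We use the **almost stability theorem** of Dicks and Dunwoody [DD, Theorem III.8.5]. Let $E$ be a $G$-set with finite stabilizers, and call two functions $E\to\mathbb Q$ almost equal if they differ at finitely many points. The theorem states that every $G$-stable almost equality class in $\mathbb Q^E$ is the vertex set of a $G$-tree with finite edge stabilizers.

By Lemma 6.1, $\mathcal H$ is almost malnormal. By Proposition 3.1, $c^2_{\mathcal F}$ is onto for all multinormed modules.

*Step 1: a tree.* Let $V\subset\Lambda_1(S)$ be the module of cycles. Give it all the seminorms $\sum_e\omega(e)|z(e)|$, where $\omega$ is a nonnegative invariant function on 1-simplices. The cocycle $\partial\colon\Lambda_2(S)\to V$ has a bounded representative $\partial-\beta\partial$, with $\beta\colon\Lambda_1(S)\to V$ equivariant. So $q=\mathrm{id}-\beta$ satisfies $\partial q=\partial$, and $q\partial$ is bounded in every seminorm.

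All values of $q\partial$ are supported in a single union $E_0$ of finitely many orbits of 1-simplices. Otherwise, nonzero coefficients $a_n$ would occur on 1-simplices $e_n$ in distinct orbits, and the weight $\omega(e_n)=n/|a_n|$ would contradict boundedness.

Let $E$ be the set of ordered pairs $(u,v)$ of distinct points with $\{u,v\}\notin E_0$. Its stabilizers are finite. Define a $G$-map $f\colon S\to\mathbb Q^E$ by letting $f(x)(u,v)$ be the coefficient of $u\wedge v$ in $q(u\wedge x)$. Since $q\partial(u\wedge x\wedge y)$ is supported in $E_0$,
$$(f(y)-f(x))(u,v)=\text{the coefficient of }u\wedge v\text{ in }q(x\wedge y). \tag{7.2}$$
Hence $f(S)$ lies in one almost equality class $W$, which is $G$-stable. Let $T_1$ be a $G$-tree with vertex set $W$ and finite edge stabilizers.

Let $\bar S$ be the set of components of the graph $(S,E_0)$, and write $[x]$ for the component of $x$. Define $\theta\colon W\to\mathbb Q[\bar S]$ by
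$$\theta(w)=[x]+\frac12\sum_{(u,v)\in E}(w-f(x))(u,v)\,\big([v]-[u]\big).$$
By (7.2) and $\partial q=\partial$, this does not depend on $x$. So $\theta$ is equivariant, has total mass 1, and satisfies $\theta(f(x))=[x]$. Let $\rho(w)$ be the support of $\theta(w)$. It is a nonempty finite subset of $\bar S$.

*Step 2: collapsing.* Let $T_0$ be the set of edges of $T_1$ on the geodesics $[f(x),f(y)]$ with $\{x,y\}\in E_0$. It consists of finitely many orbits. Let $\kappa\colon T_1\to T$ collapse these edges, and put $\pi=\kappa f$. Then $\pi$ factors through a map $\bar\pi\colon\bar S\to VT$.

If $G_w$ is infinite, then
$$\bar\pi(\rho(w))=\{\kappa w\}. \tag{7.3}$$
Indeed, a finite-index subgroup of $G_w$ fixes $\kappa w$ and every point of $\bar\pi(\rho(w))$, while the edge stabilizers of $T$ are finite.

Each nontrivial collapsed subtree meets $f(S)$. So a vertex $v\notin\pi(S)$ comes from a single vertex $w$ of $T_1$. By (7.3), $G_v=G_w$ is finite.

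*Step 3: connecting the fibres.* For each endpoint $w$ of an edge in $T_0$, choose equivariantly a nonempty finite set $\rho'(w)\subset\bar\pi^{-1}(\kappa w)$ as follows. If $w\in f(S)$ or $G_w$ is infinite, take $\rho'(w)=\rho(w)$. Otherwise take a $G_w$-orbit in the nonempty set $\bar\pi^{-1}(\kappa w)$.

For one edge $\{w,w'\}$ in each orbit of $T_0$, add to $E_0$ finitely many edges connecting the components in $\rho'(w)\cup\rho'(w')$, together with their translates. The resulting graph on $S$ has finitely many orbits of edges, and each edge lies within a fibre of $\pi$.

Conversely, suppose $\pi x=\pi y$. Either $f(x)=f(y)$, in which case $[x]=[y]$, or a path in $T_0$ joins $f(x)$ to $f(y)$. In both cases $x$ and $y$ are connected in the new graph. Its components are therefore exactly the nonempty fibres $S_v$.

It follows that $|S_v|\le1$ outside finitely many orbits. Each nonempty $S_v$ carries a connected $G_v$-graph with finite edge stabilizers and finitely many orbits of edges. Since vertex stabilizers are countable, all degrees are countable, and so $S_v$ is countable.

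*Step 4: the fibres are fine and hyperbolic.* Let $c$ be a real 2-cocycle on $\Lambda(S_v)$ that is bounded on $G_v$-orbits. Then $cr_{v*}$ is a cocycle on $\Lambda(S)$ extending $c$. For a fixed triangle $\tau$, equation (7.1) shows that the elements $g$ with $r_{v*}(g\tau)\ne0$ lie in a single coset $G_vg_0$. Hence $cr_{v*}$ is bounded on $G$-orbits.

By (OB), $cr_{v*}$ has an orbit-bounded primitive, which restricts to an orbit-bounded primitive of $c$. So the action of $G_v$ on $S_v$ satisfies (OB). By Theorem C(2), its graph is fine and hyperbolic. ∎

## 8. The remaining hypotheses are needed

- **Almost malnormality in Theorem A(4) and (5).** The group $\mathbb Z^2$ acts on a line with stabilizer $\mathbb Z$. By Theorem C(1), $c^n_{\mathcal F}$ is onto for $n\ge2$, but the pair is not relatively hyperbolic.
- **Relative finite generation in Theorem A.** A free group of infinite rank has no cohomology in degrees $\ge2$.
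- **Countability in Theorems A and D.** Take $G=\operatorname{Sym}(\mathbb N)$ and $\mathcal H=(G,G)$. Then $R_{\geq1}$ resolves $\Delta\cong\mathbb Q$, and $c^2_{\mathcal H}$ is the map $H^1_b(G;V)\to H^1(G;V)$. It is onto because every length function on $G$ is bounded [Be]. However, $\mathcal H$ is not almost malnormal.
- **The finite-orbit condition in Theorem C(2).** The group generated by a transposition of consecutive integers and the shift of $\mathbb Z$ has one orbit of simplices in each dimension of $\Lambda(\mathbb Z)$. So all equivariant cochains are bounded, but the complete graph on $\mathbb Z$ is not fine.
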